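\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mn}{M_n(\mathbb{C})}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\sa}{\mathrm{sa}}
\DeclareMathOperator{\spec}{sp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title{Effective nuclearity by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
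Eagle, Goldbring, McNicholl, and Miller proved that the effectively nuclear
presentations are exactly the computable presentations of nuclear
\cstar-algebras. We give a short proof of their theorem, with the same
uniformity. The idea is that the derivative of $h\mapsto\max\spec(h)$ at a
suitably generic computable point is a computable state. From such states we
list dense sets of unital completely positive maps to and from every matrix
algebra, and the required approximations are found by searching these lists.
The states we construct are pure, which answers a question of Eagle.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A unital \cstar-algebra $A$ is \emph{nuclear} when each of its finite subsets
can be sent through a matrix algebra and recovered with arbitrarily small error.
Precisely, for finite $F\subseteq A$ and $\epsilon>0$ there must exist $n\geq1$
and unital completely positive (ucp) maps $\phi:A\to\Mn$ and $\psi:\Mn\to A$ with
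\begin{equation}\label{eq:nuclear}
  \|\psi(\phi(a))-a\|<\epsilon\qquad(a\in F).
\end{equation}

The theory of presentations of \cstar-algebras, due to Fox \cite{Fox}, makes it
possible to ask for an algorithm that finds $n$, $\phi$, and $\psi$. Following
work on UHF and AF algebras \cite{UHF,AF}, Eagle, Goldbring, McNicholl, and
Miller \cite{EGMM} called a presentation \emph{effectively nuclear} when it has
such an algorithm. They also introduced a variant based on finite-rank maps (see
Definition \ref{def:effnuc}) and proved the following theorem, of which we give
a simpler proof.

\begin{theoremA}[Theorem \ref{thm:main}]
For a presentation $A^\#$ of a unital \cstar-algebra $A$, these three conditions
are equivalent:
\begin{enumerate}
\item $A$ is nuclear and $A^\#$ is computable;
\item $A^\#$ is effectively nuclear;
\item $A^\#$ is effectively Choi--Effros nuclear and computable.
\end{enumerate}
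When $(1)$ holds, an algorithm witnessing $(2)$ can be found effectively from a
unital index for $A^\#$.
\end{theoremA}

The difficulty lies in producing computable ucp maps \emph{out of} $A$. In
\cite[Section 2]{EGMM} this is done by first computing the matrix numerical
ranges of tuples from $A$. The support function of such a range is written as a
constrained maximum, turned into a minimum by a duality identity, and evaluated
on finite nets after a coercivity estimate. This gives the distance function of
the range, and a limit construction then gives an effective Arveson extension
theorem. The maps \emph{into} $A$ are made unital by a perturbation that uses the
computable functional calculus.

Our proof uses no numerical ranges, duality identity, finite nets, or computable
functional calculus. Since \eqref{eq:nuclear} is an open condition, it is enough
to have dense lists of candidates.

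\begin{theoremB}[Theorem \ref{thm:dense}]
From $n\geq1$ and a unital index for a computable presentation of $A$, one can
compute point-norm dense sequences in the set of ucp maps $A\to\Mn$ and in the
set of ucp maps $\Mn\to A$.
\end{theoremB}

Choi's correspondences and a one-line normalisation reduce Theorem B to a
statement about states, and we obtain states by differentiating the computable
convex function $\lambda(h)=\max\spec(h)$. If a state $\omega$ satisfies
$\omega(h)=\lambda(h)$, its values lie between the left and right difference
quotients of $\lambda$ at $h$. Thus $\omega$ is computable as soon as $h$ is a
computable point of differentiability, and a nested-ball argument finds such
points.

That argument is an effective form of the usual proof of Mazur's theorem on
generic G\^ateaux differentiability \cite{Mazur} (see
\cite[Chapter 1]{Phelps}). The effectiveness of Baire category arguments is well
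known \cite{Brattka}, and is used in \cite[Section 4]{EGMM} for a different
purpose. Differentiability of a norm as a source of constructive functionals
appears in Ishihara's work on the Hahn--Banach theorem \cite{Ishihara}.

The closest earlier statement to Theorem B is Eagle's
\cite[Lemma 3.4]{Eagle}, which gives a computable dense sequence of states and
is deduced from the effective Arveson theorem of \cite{EGMM}. Here the order is
reversed: we construct the states directly and recover the effective Arveson
theorem afterwards (Corollary \ref{cor:arveson}). The construction also settles
the question, left open at the end of \cite[Section 3]{Eagle}, of whether
computable \emph{pure} states always exist.

\begin{theoremC}[Corollary \ref{cor:pure}]
Every computable presentation of a unital \cstar-algebra has a computable
sequence of pure states that is weak$^*$-dense in the set of all pure states.
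\end{theoremC}

Section \ref{sec:maps} contains the proofs of Theorems B and C, and Section
\ref{sec:effnuc} that of Theorem A. Beyond basic functional analysis, Theorem A
relies on two classical results, stated as Facts \ref{fact:choi} and
\ref{fact:CE}. Neither concerns computability, and the original proof needs both
as well.

\subsection*{Conventions}
Our \cstar-algebras are unital and nonzero. A \emph{presentation} $A^\#$ is given
by a sequence generating $A$. Its \emph{generated points} are the
$*$-polynomials in that sequence with coefficients in $\Q(i)$, and a point is
\emph{computable} if an algorithm approximates it by generated points to any
requested precision. We call $A^\#$ \emph{computable} if the norms of generated
points are uniformly computable and, as in \cite{EGMM}, the unit is a computable
point. A \emph{unital index} codes these two algorithms.

A bounded linear map is \emph{computable} if it sends generated points to
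computable points uniformly; an index for the map includes a bound on its norm.
To compute a point or a map is to compute an index for it. The algebras $\Mn$ are
presented by their matrix units $e_{pq}$. Strict inequalities between computable
reals are semidecidable, and all searches for solutions of such inequalities are
dovetailed.

\section*{AI Declaration Statement}
This paper, including its proofs, was written by the AI system Claude.

\section{Computable completely positive maps}\label{sec:maps}

In this section $A^\#$ is a computable presentation, and every construction is
uniform in a unital index for it. Let $S(A)$ be the state space of $A$. For
$h\in A_{\sa}$, set
\[
  \lambda(h):=\max\spec(h)=\max_{\omega\in S(A)}\omega(h)
  =\bigl\|\,h+\|h\|1\,\bigr\|-\|h\|.
\]
The formula involving states shows that $\lambda$ is convex and $1$-Lipschitz,
and the last formula shows that it is computable. Let $D$ be the set of real
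parts of generated points, a dense subset of $A_{\sa}$, and fix an effective
enumeration $(x_j,\epsilon_j)_{j\in\N}$ of $D\times\Q_{>0}$.

\subsection{States as derivatives}

The following lemma is the main step of the paper.

\begin{lemma}\label{lem:state}
From $c\in D$ and a rational $r>0$, one can compute a state $\omega$ on $A$ with
$\omega(c)\geq\lambda(c)-2r$.
\end{lemma}

\begin{proof}
Let $h,x\in A_{\sa}$ and $t>0$. If $\omega$ is a state with
$\omega(h)=\lambda(h)$, then the inequalities
$\omega(h\pm tx)\leq\lambda(h\pm tx)$ give
\begin{equation}\label{eq:squeeze}
  \frac{\lambda(h)-\lambda(h-tx)}{t}\ \leq\ \omega(x)\ \leq\
  \frac{\lambda(h+tx)-\lambda(h)}{t}.
\end{equation}
Let $\Delta(h,x,t)$ be the upper bound minus the lower bound. As a function of
$h$, it is $(4/t)$-Lipschitz. We shall compute a point $h$ near $c$ at which these
gaps can be made small for every $x\in D$.

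Put $c_0:=c$ and $r_0:=r$. Given $c_j$ and $r_j$, search for $c_{j+1}\in D$ and
positive rationals $r_{j+1},t_j$ such that
\begin{equation}\label{eq:step}
  \|c_{j+1}-c_j\|+2r_{j+1}<r_j
  \quad\text{and}\quad
  \Delta(c_{j+1},x_j,t_j)+\frac{4r_{j+1}}{t_j}<\epsilon_j.
\end{equation}
To see that the search halts, recall that a convex function on $\mathbb R$ is
differentiable off a countable set. Hence $s\mapsto\lambda(c_j+sx_j)$ is
differentiable at some $s$ with $\|sx_j\|<r_j$. For $g:=c_j+sx_j$, this says that
$\Delta(g,x_j,t)\to0$ as $t\downarrow0$. Fix a rational $t_j>0$ with
$\Delta(g,x_j,t_j)<\epsilon_j$. Then \eqref{eq:step} holds whenever $c_{j+1}$ is
close enough to $g$ and $r_{j+1}$ is small enough.

By the first inequality in \eqref{eq:step}, the closed balls with centres $c_j$
and radii $r_j$ are nested, and $r_j\leq2^{-j}r$. So $h:=\lim_jc_j$ is a
computable point with $\|h-c_j\|\leq r_j$ for all $j$. The second inequality now
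gives $\Delta(h,x_j,t_j)<\epsilon_j$ for all $j$.

Let $\omega$ be any state with $\omega(h)=\lambda(h)$. By \eqref{eq:squeeze},
\begin{equation}\label{eq:value}
  \left|\,\omega(x_j)-\frac{\lambda(h+t_jx_j)-\lambda(h)}{t_j}\,\right|
  <\epsilon_j\qquad(j\in\N).
\end{equation}
This computes $\omega$ to any precision on $D$, and hence, by taking real and
imaginary parts, on all generated points. Finally, $\|h-c\|\leq r$ gives
$\omega(c)\geq\lambda(h)-r\geq\lambda(c)-2r$.
\end{proof}

\begin{proposition}\label{prop:functionals}
One can compute a weak$^*$-dense sequence in the cone of positive linear
functionals on $A$.
\end{proposition}

\begin{proof}
Let $\omega_j$ be the state that Lemma \ref{lem:state} produces from
$(x_j,\epsilon_j)$. Then $\sup_j\omega_j(x)=\lambda(x)$ for $x\in D$, and so for
all $x\in A_{\sa}$, as both sides are $1$-Lipschitz. If a state $\rho$ lay outside
the weak$^*$-closed convex hull of the $\omega_j$, Hahn--Banach separation would
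give $x\in A_{\sa}$ with $\rho(x)>\sup_j\omega_j(x)=\lambda(x)$, which is
impossible. That hull is therefore $S(A)$, and it suffices to list the finite
sums $\sum_jq_j\omega_j$ with rational $q_j\geq0$.
\end{proof}

\subsection{From states to ucp maps}

Present $M_n(A)$ by the matrices whose entries are generated points of $A^\#$.
The next lemma is \cite[Proposition 1.7]{UHF}; its proof is short enough to
include.

\begin{lemma}\label{lem:matrix}
The presentation $M_n(A)^\#$ is computable, uniformly in $n$.
\end{lemma}

\begin{proof}
The unit is clearly computable. Given a generated point $w$ and $m\geq1$, let
$\nu_m$ be the largest norm of an entry of $(w^*w)^m$. This matrix has norm
$\|w\|^{2m}$, so $\nu_m^{1/(2m)}\leq\|w\|\leq(n^2\nu_m)^{1/(2m)}$. The two bounds
are computable, and their difference is at most $(n^{1/m}-1)\|w\|$, which tends
to $0$.
\end{proof}

We use Choi's descriptions of completely positive (cp) maps in the following
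form.

\begin{fact}[{\cite[Propositions 1.5.12 and 1.5.14]{BO}}]\label{fact:choi}
The cp maps $A\to\Mn$ and the cp maps $\Mn\to A$ are, respectively, exactly the
linear maps given by
\[
  \phi_f(a):=\sum_{p,q=1}^n f(e_{pq}\otimes a)\,e_{pq}
  \qquad\text{and}\qquad
  \psi_w(e_{pq}):=(w^*w)_{pq},
\]
where $f$ is a positive linear functional on $M_n(A)$ and $w\in M_n(A)$.
\end{fact}

\begin{theorem}\label{thm:dense}
Uniformly in $n\geq1$, one can compute a point-norm dense sequence
$(\phi_{n,i})_{i\in\N}$ in the set of ucp maps $A\to\Mn$, and a point-norm dense
sequence $(\psi_{n,j})_{j\in\N}$ in the set of ucp maps $\Mn\to A$.
\end{theorem}

\begin{proof}
A continuous surjection carries dense sequences to dense sequences. The
parametrisations $f\mapsto\phi_f$ and $w\mapsto\psi_w$ are continuous, from the
weak$^*$ and norm topologies respectively to the point-norm topology. Let $f$ run
through the sequence that Proposition \ref{prop:functionals} provides for
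$M_n(A)^\#$, and let $w$ run through the generated points of $M_n(A)^\#$. By Fact
\ref{fact:choi}, we get dense sequences of cp maps in both directions. They are
computable by their defining formulas, with norms at most $n^2\|f\|$ and
$n^2\|w\|^2$.

We make them unital by the standard device of adding a state times the defect.
Let $(B,C)$ be $(A,\Mn)$ or $(\Mn,A)$, and compute a state $\sigma$ on $B$ by
Lemma \ref{lem:state}. For a cp map $\theta:B\to C$, put
$\mu:=\max\{1,\|\theta(1)\|\}$ and
\[
  \widetilde\theta(b):=\mu^{-1}\theta(b)
     +\sigma(b)\bigl(1-\mu^{-1}\theta(1)\bigr).
\]
Since $1-\mu^{-1}\theta(1)\geq0$, the map $\widetilde\theta$ is ucp, and it equals
$\theta$ if $\theta$ is unital. Thus $\theta\mapsto\widetilde\theta$ is a
point-norm continuous surjection from the cp maps onto the ucp maps. Moreover,
$\widetilde\theta$ can be computed from $\theta$. Applying this operation to our
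two sequences finishes the proof.
\end{proof}

\subsection{Arveson extension and pure states}

Neither of the next two corollaries is needed for Theorem A. The first implies
\cite[Theorem B]{EGMM}, whose hypothesis is stated with the larger
Hilbert--Schmidt distance.

\begin{corollary}\label{cor:arveson}
Suppose we are given generated points $a_1,\dots,a_k$ of $A^\#$, rational
matrices $b_1,\dots,b_k\in\Mn$, and a rational $\delta>0$. If some ucp map
$\phi:A\to\Mn$ satisfies $\max_l\|\phi(a_l)-b_l\|<\delta$, then one can compute
such a map.
\end{corollary}

\begin{proof}
The condition is point-norm open, so a search through the $\phi_{n,i}$ succeeds.
\end{proof}

\begin{corollary}\label{cor:pure}
The states $\omega_j$ from the proof of Proposition \ref{prop:functionals} are
pure, and they are weak$^*$-dense in the set of pure states of $A$.
\end{corollary}

\begin{proof}
In the proof of Lemma \ref{lem:state}, the states with $\omega(h)=\lambda(h)$ form
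a face of $S(A)$. They all satisfy \eqref{eq:value}, so this face is a single
point, which is then a pure state. Density follows from Milman's theorem
\cite[Theorem 3.25]{Rudin}: if a compact convex subset of a locally convex space
is the closed convex hull of a set $Z$, then its extreme points lie in the
closure of $Z$.
\end{proof}

\section{Effective nuclearity}\label{sec:effnuc}

\begin{definition}[{\cite[Definition 3.1]{EGMM}}]\label{def:effnuc}
A presentation $A^\#$, computable or not, is called:
\begin{enumerate}
\item \textbf{effectively nuclear} if, from a finite list $F$ of generated points
and a rational $\epsilon>0$, one can compute $n\geq1$ and ucp maps
$\phi:A^\#\to\Mn$ and $\psi:\Mn\to A^\#$ satisfying \eqref{eq:nuclear};
\item \textbf{effectively Choi--Effros nuclear} if one can compute a sequence of
finite-rank ucp maps $\theta_m:A^\#\to A^\#$, together with upper bounds for their
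ranks, so that from a generated point $a$ and a rational $\epsilon>0$ one can
compute an $M$ with $\|\theta_m(a)-a\|<\epsilon$ for all $m\geq M$.
\end{enumerate}
\end{definition}

The second notion is named after the following classical theorem, which we need
only for the implication $(3)\Rightarrow(1)$ below.

\begin{fact}[Choi--Effros \cite{CE}]\label{fact:CE}
A unital \cstar-algebra is nuclear if and only if its identity map is a
point-norm limit of finite-rank ucp maps.
\end{fact}

We are ready to prove Theorem A. Only our proof of $(1)\Rightarrow(2)$ is new; in
particular, the computation of the norm and the unit in $(2)\Rightarrow(3)$ is the
argument of \cite[Proposition 3.2]{EGMM}.

\begin{theorem}\label{thm:main}
For a presentation $A^\#$ of a unital \cstar-algebra $A$, these three conditions
are equivalent:
\begin{enumerate}
\item $A$ is nuclear and $A^\#$ is computable;
\item $A^\#$ is effectively nuclear;
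\item $A^\#$ is effectively Choi--Effros nuclear and computable.
\end{enumerate}
When $(1)$ holds, an algorithm witnessing $(2)$ can be found effectively from a
unital index for $A^\#$.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Given $F$ and $\epsilon$, use Theorem \ref{thm:dense} to
search for $n,i,j$ with
\[
  \|\psi_{n,j}(\phi_{n,i}(a))-a\|<\epsilon\qquad(a\in F),
\]
and output $n$, $\phi_{n,i}$, and $\psi_{n,j}$. This procedure is uniform in a
unital index for $A^\#$. To see that it halts, take $n,\phi,\psi$ as in
\eqref{eq:nuclear}. These finitely many strict inequalities persist when $\phi$ is
replaced by a $\phi_{n,i}$ close enough to it on $F$. They persist again when
$\psi$ is replaced by a $\psi_{n,j}$ close enough to it on $\phi_{n,i}(F)$.

$(2)\Rightarrow(3)$. Given a generated point $a$ and a rational $\epsilon>0$,
compute $\phi$ and $\psi$ for $F=\{a\}$. As ucp maps are contractive,
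\[
  \|a\|-\epsilon<\|\psi(\phi(a))\|\leq\|\phi(a)\|\leq\|a\|.
\]
The norm of the matrix $\phi(a)$ is computable, so we can compute $\|a\|$. The
unit $1=\psi(1)$ is a computable point as well. Hence $A^\#$ is computable.

Next, enumerate the generated points as $a_0,a_1,\dots$, and let $\theta_m$ be the
composite $\psi\circ\phi$ computed for $F=\{a_0,\dots,a_m\}$ and
$\epsilon=2^{-m}$. Its rank is at most $n^2$, where $n$ is the matrix size returned
by the algorithm. Since $\|\theta_m(a_k)-a_k\|<2^{-m}$ whenever $m\geq k$, the
sequence $(\theta_m)$ witnesses effective Choi--Effros nuclearity.

$(3)\Rightarrow(1)$. The maps $\theta_m$ are contractions that converge pointwise
to the identity on a dense set, hence on all of $A$. By Fact \ref{fact:CE}, $A$ is
nuclear.
\end{proof}

\end{document}
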